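\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\He}{\operatorname{He}}

\title{Grothendieck's Constant is Less Than $1.7798$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real Grothendieck constant satisfies $K_G<1.7798$. This improves Peng's certified bound $1.77987164$, which rests on a five-variable rounding scheme of Ren. We mix that scheme with a preprocessed hyperplane rounding which cancels its nonlinear part exactly. The cancellation is cheap because the high degree Taylor coefficients of the scheme vary slowly. The proof takes Peng's certified estimates as input and needs no further computer assistance. If Ren's sharper reported estimate is used as input, the same argument lowers his value $1.779754\ldots$ to $1.77974$.
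\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ \cite{groth} is the least $K$ for which
\begin{equation}\label{groeq}
\sum_{i,j}M_{ij}\ip{x_i}{y_j}\le K\max_{\epsilon_i,\epsilon'_j\in\{-1,1\}}\sum_{i,j}M_{ij}\epsilon_i\epsilon'_j
\end{equation}
holds for all finite real matrices $(M_{ij})$ and all unit vectors $x_i,y_j$ in a real Hilbert space. Its value is unknown.

Krivine \cite{krivine} proved $K_G\le\frac{\pi}{2\log(1+\sqrt2)}=1.78221\ldots$, and Braverman, Makarychev, Makarychev and Naor \cite{bmmn} proved that this inequality is strict. Heilman \cite{heilman} settled their conjecture on Hermite thresholds in the plane and lowered Krivine's bound by $10^{-5}$. Li et al.\ \cite{li} obtained the same numerical improvement independently. The bound then dropped to $1.78187$ \cite{saha}, to $1.7813$ \cite{peng1} and to $1.78052$ \cite{songyue}. Heilman, Jones and Malavolta \cite{hjm} proved $1.773\le K_G\le1.7799$, and their numerical search suggests $K_G\approx1.779$. Ren \cite{ren} introduced a five-variable rounding scheme and reported the value $1.779754412112$. Peng \cite{peng} gave a complete interval arithmetic certificate for Ren's scheme, with a coarser tail estimate, and obtained $K_G<1.77987164$. We quote \cite{songyue} and \cite{ren} from the account in \cite{peng}.

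\subsection{Krivine Rounding Schemes}

For a power series or Laurent series $F=\sum_nF_nz^n$, write $\norm F=\sum_n|F_n|$. This norm is submultiplicative.

\begin{definition}
A function $F\colon[-1,1]\to\R$ is \textbf{realizable} if, for all finite families of unit vectors $x_i,y_j$, there are random signs $\epsilon_i,\epsilon'_j$ with
\[
\E\,\epsilon_i\epsilon'_j=\frac2\pi F(\ip{x_i}{y_j})\qquad\forall\,i,j.
\]
\end{definition}

A convex combination of realizable functions is realizable. If $t\mapsto\Gamma t$ is realizable with $\Gamma>0$, then taking expectations shows that \eqref{groeq} holds with $K=\pi/(2\Gamma)$.

\begin{example}[\cite{krivine}]\label{krivex}
Let $\rho$ be an odd real power series with $\norm\rho\le1$. Weighted direct sums of tensor powers, padded by two orthogonal vectors, give unit vectors $u_i,v_j$ with $\ip{u_i}{v_j}=\rho(\ip{x_i}{y_j})$. Rounding them by a random hyperplane shows that $\arcsin\rho$ is realizable. Krivine's bound is the case $\rho(t)=\sin(t\log(1+\sqrt2))$.
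\end{example}

\subsection{The Bound of Ren and Peng}

Let $\Lambda\colon\R^4\to\R$ be odd and measurable, and put $f(w,x)=\sgn(w+\Lambda(x))$ for $(w,x)\in\R\times\R^4$. Let $a_{j,m}$ be $\pi/2$ times the sum of the squares of the orthonormal Hermite coefficients of $f$ that have degree $j$ in $w$ and total degree $m$ in $x$. It vanishes when $j+m$ is even. For an odd real polynomial $P(z)=\sum_k p_kz^k$ with $\norm P\le1$, define
\begin{equation}\label{hdef}
\mathcal H(a,b)=\sum_{j,m\ge0}a_{j,m}a^jb^m,\qquad H(z)=\mathcal H(P(z),-z)=\sum_{n\text{ odd}}c_nz^n.
\end{equation}
The function $H$ is realizable. To see this, take $u_i,v_j$ from Example \ref{krivex} with $\rho=P$, take independent standard Gaussian vectors $g_0,\ldots,g_4$, and set
\[
\epsilon_i=f\big(\ip{g_0}{u_i},(\ip{g_l}{x_i})_{l=1}^4\big),\qquad
\epsilon'_j=f\big(\ip{g_0}{v_j},(-\ip{g_l}{y_j})_{l=1}^4\big).
\]
Split the nonlinear coefficients of $H$ into a head and a tail:
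\begin{equation}\label{htau}
h=\sum_{3\le n\le403}|c_n|,\qquad \tau=\sum_{n\ge405}|c_n|,\qquad G=c_1-h.
\end{equation}

\begin{theorem}[{Peng \cite[Sections 2, 4.3 and 5.3]{peng}}]\label{pengthm}
There are an odd measurable $\Lambda\colon\R^4\to\R$ and an odd real polynomial $P$ of degree at most $81$ with $\norm P\le1$, such that
\begin{equation}\label{pengeq}
G>0.88263349,\qquad c_1<0.8826384,\qquad \sum_n n^8c_n^2\le C_4^2,\quad\text{where } C_4=\frac{1006651833}{2048}.
\end{equation}
\end{theorem}

The functions $\Lambda$ and $P$ are Ren's. The middle inequality comes from the computed value $c_1\approx0.8826383020$, whose error is shown in \cite{peng} to be below $1.6\cdot10^{-10}$. Peng deduces $\tau<10^{-4}$ and concludes with the majorant bound
\begin{equation}\label{majorant}
K_G\le\frac{\pi}{2(G-\tau)}.
\end{equation}
We fix this $\Lambda$ and $P$ for the rest of the paper. We use nothing about them beyond the statement of Theorem \ref{pengthm}.

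\subsection{Our Contribution}

\begin{theorem}[Main]\label{mainthm}
\[
K_G<1.7798<\frac{\pi}{2\log(1+\sqrt2)}-2.4\cdot10^{-3}.
\]
\end{theorem}

Our second result reduces the weight of the tail in \eqref{majorant}, so it can be combined with any estimate for $\tau$.

\begin{theorem}\label{thm2}
With the notation \eqref{htau},
\[
K_G\le\frac{\pi}{2\,(G-0.63\,\tau-7.7\cdot10^{-6})}.
\]
In particular, if $G-\tau\ge0.8825916$, then $K_G<1.77974$.
\end{theorem}

The hypothesis $G-\tau\ge0.8825916$ is what Ren's reported value amounts to in \eqref{majorant}. We have not verified it. Thus Theorem \ref{mainthm} improves the best certified bound we know of, but by itself it does not reach Ren's reported value. Theorem \ref{thm2} improves that value, given the estimate behind it.

We do not determine $K_G$. Our argument, applied to this $H$, cannot give a bound below $\pi/(2c_1)>1.77966$. Also, unlike the schemes in \cite{heilman}, our final scheme is a mixture.

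\subsection{Contrast with Previous Approaches}

Mixing hyperplane rounding with a second scheme goes back to \cite{bmmn}, and general mixtures are studied in \cite{naorregev,li,hjm}. In \cite{bmmn} the hyperplane has probability close to one, and the whole mixture is inverted. Here the hyperplane has probability about $0.002$. It receives its own preprocessing, whose purpose is to cancel $r(z)=H(z)-c_1z$.

The bound \eqref{majorant} pays $\norm r$ for the nonlinear part of $H$. In Section \ref{seccorr} we pay about $0.77\norm{\cos(0.85z)\,r(z)}$ instead. This is no gain for a general $r$, since $\norm{\cos(0.85z)}\approx1.38$. But $\cos(0.85)\approx0.66$, so it is a gain when consecutive odd coefficients of $r$ are close to each other.

We prove that the tail of $r$ has this property, by continuing $H$ analytically across the part of the unit circle away from $\pm1$ (Section \ref{seccont}). This requires control of $P$ outside the unit disk, which we derive from \eqref{pengeq} in Section \ref{secP}. In Sections \ref{secfilter} and \ref{seccontour} we replace the cosine by a multiplier of smaller norm that agrees with it near $\pm1$. This last step is in the spirit of M.~Riesz's proof of Bernstein's inequality. Every number in these sections comes from a short evaluation of elementary functions.

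\section{Some Notation and Definitions}

Put
\[
\kappa=0.85,\qquad r(z)=H(z)-c_1z,\qquad \norm F_>=\sum_{n\ge405}|F_n|.
\]
Then $\norm r=h+\tau$. By convexity, $\sum_{n>l,\,n\text{ odd}}n^{-8}\le1/(14\,l^7)$ for even $l\ge2$. So \eqref{pengeq} and the Cauchy--Schwarz inequality give
\begin{equation}\label{basic}
h<5\cdot10^{-6},\qquad \sum_{n>l}|c_n|\le\frac{C_4}{\sqrt{14\,l^7}},\qquad \tau\le\tau_0:=\frac{C_4}{\sqrt{14\cdot404^7}}<0.9912\cdot10^{-4}.
\end{equation}

Let $X$ be a standard Gaussian vector in $\R^4$, and let $\Pi_m$ be the orthogonal projection onto Hermite polynomials of degree $m$ in $X$. Let $\He_j$ be the monic Hermite polynomials for the standard Gaussian measure. Integrating out $w$ gives $a_{j,m}=\norm{\Pi_mQ_j(\Lambda(X))}_2^2$, where
\begin{equation}\label{qdef}
Q_0(s)=\int_0^se^{-y^2/2}\,dy,\qquad Q_j(s)=\frac{\He_{j-1}(-s)\,e^{-s^2/2}}{\sqrt{j!}}\quad\forall\,j\ge1.
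\end{equation}
Finally, define
\[
\Omega=\{z\in\C\colon|z|\le1.05,\ |\Re z|\le0.995\},\qquad D(z)=\frac{|1-z^2|^2}{(1-(\Re z)^2)^2}.
\]

\section{Cancelling the Nonlinear Part}\label{seccorr}

\begin{lemma}\label{transfer}
Suppose that $0<Y<0.0425$, that $\norm{\cos(\kappa z)r(z)}\le Y$, and that $0.815\norm r\le Y$. Then
\[
K_G\le\frac{\pi}{2(c_1-0.768\,Y)}.
\]
\end{lemma}

\begin{proof}
Put $p=Y/0.0425$ and $\phi=\frac{1-p}{p}\,r$. Then $\norm{\cos(\kappa z)\phi}\le0.0425$ and $\norm\phi\le0.05215$. Define
\[
\rho(z)=\sin(\kappa z-\phi)=\sin(\kappa z)\cos\phi-\cos(\kappa z)\,\phi-\cos(\kappa z)(\sin\phi-\phi).
\]
This is an odd real power series, and
\begin{align*}
\norm\rho&\le\sinh\kappa\,\cosh\norm\phi+0.0425+\cosh\kappa\,(\sinh\norm\phi-\norm\phi)\\
&<0.95742+0.0425+0.00004<1.
\end{align*}
On $[-1,1]$ we have $|\kappa t-\phi(t)|<\pi/2$, so $\arcsin\rho(t)=\kappa t-\phi(t)$. By Example \ref{krivex}, the function
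\[
(1-p)H(t)+p\arcsin\rho(t)=\big(c_1-p(c_1-\kappa)\big)\,t
\]
is realizable. Since $c_1-\kappa<0.03264$, we have $p(c_1-\kappa)\le0.768\,Y$.
\end{proof}

\section{The Preprocessing Polynomial}\label{secP}

The first two coefficients of $H$ already force $P$ to be close to a cubic.

\begin{lemma}\label{shape}
We have $p_1\ge c_1$ and $-p_3\ge0.97(1-p_1)$.
\end{lemma}

\begin{proof}
Write $s=\Lambda(X)$, $u=1-e^{-s^2/2}$, $\bar u=\E u$ and $\alpha=1-\bar u$. By \eqref{qdef}, $a_{1,0}=\alpha^2$. So \eqref{hdef} gives
\[
c_1=\alpha^2p_1-a_{0,1},\qquad c_3=\alpha^2p_3+a_{3,0}p_1^3-a_{2,1}p_1^2+a_{1,2}p_1-a_{0,3}.
\]
Hence $c_1/\alpha^2\le p_1\le1$. This proves the first claim, and it shows that $\bar u<0.0606$ and $\alpha^3>0.829$. It remains to prove that $\mathcal E:=\alpha^2(-p_3-0.97(1-p_1))$ is nonnegative. Since $0.97c_1-c_3\ge0.97G-0.03h>0.85615$, we have
\begin{equation}\label{estart}
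\mathcal E\ge0.85615-0.97\alpha^2+\big(a_{3,0}p_1^3+0.97a_{0,1}-a_{2,1}\big)-\big(a_{0,3}-p_1a_{1,2}\big).
\end{equation}

\emph{The first bracket.} Put
\[
d=\E\int_0^sy^3e^{-y^2/2}\,dy=\E\big(2u-s^2e^{-s^2/2}\big)\ge0.
\]
Then $6a_{3,0}=(1-3\bar u+d)^2$. Set $\nu=(1-3\bar u+d)/\alpha^3$. We have $\nu\ge1+(d-3\bar u^2)/\alpha^3>0.9867$. Using $\nu^2\ge2\nu-1$ and $\alpha^{-3}\ge1+3\bar u$, we get
\begin{equation}\label{a30}
\begin{aligned}
a_{3,0}p_1^3=\frac{\nu^2}6(c_1+a_{0,1})^3&\ge\nu^2(0.1146+0.389a_{0,1})\\
&\ge0.1146+0.2292(1+3\bar u)d-0.83\bar u^2+0.378a_{0,1}.
\end{aligned}
\end{equation}
Next let $k=Q_0(s)-se^{-s^2/2}=\int_0^sy^2e^{-y^2/2}\,dy$. By Cauchy--Schwarz, $k^2\le u\int_0^sy^3e^{-y^2/2}\,dy$. So every linear form $\ell(X)$ of variance one satisfies
\[
(\E k\ell)^2\le d\,\E u\ell^2\le d\,\big(4\bar u+\E(\ell^2-4)_+\big)\le d\,(4\bar u+0.08).
\]
That is, $\norm{\Pi_1k}_2^2\le d(4\bar u+0.08)$. As $-\sqrt2\,Q_2(s)=Q_0(s)-k$, it follows that
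\begin{equation}\label{a21}
a_{2,1}\le\tfrac12\big(\sqrt{a_{0,1}}+\norm{\Pi_1k}_2\big)^2\le1.348a_{0,1}+0.795(4\bar u+0.08)d.
\end{equation}
For $\bar u<0.0606$ we have $0.795(4\bar u+0.08)\le0.2292(1+3\bar u)$. By \eqref{a30} and \eqref{a21}, the first bracket in \eqref{estart} is therefore at least $0.1146-0.83\bar u^2$.

\emph{The second bracket.} Let $F$ be in the range of $\Pi_3$, with $\norm F_2=1$. Let $\Delta=\sum_i\partial_i^2$, and let $\Delta^*=\sum_i(x_i-\partial_i)^2$ be its Gaussian adjoint. On Hermite polynomials of degree $m$ in four variables,
\[
|x|^2=\Delta+\Delta^*+2m+4,\qquad \Delta\Delta^*-\Delta^*\Delta=4m+8.
\]
The case $m=1$ shows that $\Delta^*$ multiplies the squared norm of a linear form by $12$, so $\norm{\Delta F}_2^2\le12$. The case $m=3$ then gives
\[
\E F^2(|X|^2-10)=0,\qquad \E F^2(|X|^2-10)^2=2\norm{\Delta F}_2^2+20\le44.
\]
Fix $0<\lambda<0.1$ and put $\omega=1+\lambda(|X|^2-10)\ge1-10\lambda$. Since $\omega^{-1}=1-(\omega-1)+(\omega-1)^2/\omega$,
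\[
\E F^2/\omega\le C_\lambda:=1+\frac{44\lambda^2}{1-10\lambda}.
\]
By duality and Cauchy--Schwarz, $a_{0,3}\le C_\lambda\E\,Q_0(s)^2\omega$. In polar coordinates,
\[
Q_0(s)^2=2\int_0^{\pi/4}\big(1-(1-u)^{\sec^2\theta}\big)\,d\theta\le2u-\frac{u^2}3,
\]
because $1-(1-u)^\gamma\le\gamma u-\gamma(\gamma-1)u^2/2$ for $1\le\gamma\le2$. Moreover $\norm{\Pi_2u}_2^2=a_{1,2}$, so
\[
\E u\omega=(1-6\lambda)\bar u+\lambda\E u(|X|^2-4)\le(1-6\lambda)\bar u+\lambda\sqrt{8a_{1,2}}.
\]
Use $\E u^2\ge\bar u^2$ and maximize over $\sqrt{a_{1,2}}$. This gives
\[
a_{0,3}-p_1a_{1,2}\le2C_\lambda(1-6\lambda)\bar u-\frac{1-10\lambda}3\,\bar u^2+\frac{8C_\lambda^2\lambda^2}{p_1}.
\]

\emph{Conclusion.} Since $1/p_1\le1.133(1-\bar u)^2$, inequality \eqref{estart} becomes
\[
\mathcal E\ge0.00075+\big(1.94-2C_\lambda(1-6\lambda)\big)\bar u-\Big(1.8-\frac{1-10\lambda}3\Big)\bar u^2-9.064\,C_\lambda^2\lambda^2(1-\bar u)^2.
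\]
For fixed $\lambda$ the right side is concave in $\bar u$. The following table shows that it is positive at both ends of three intervals covering $[0,0.0606]$.
\begin{center}
\begin{tabular}{cccc}
\toprule
$\lambda$ & interval for $\bar u$ & left end & right end\\
\midrule
$0.008$ & $[0,\,0.02]$ & $>1.6\cdot10^{-4}$ & $>1.9\cdot10^{-4}$\\
$0.014$ & $[0.02,\,0.04]$ & $>1.9\cdot10^{-4}$ & $>2.4\cdot10^{-4}$\\
$0.021$ & $[0.04,\,0.0606]$ & $>3.8\cdot10^{-4}$ & $>4.3\cdot10^{-4}$\\
\bottomrule
\end{tabular}
\end{center}
Hence $\mathcal E>0$.
\end{proof}

\begin{lemma}\label{strip}
For all $z\in\Omega$, we have $|\Re P(z)|<1$ and $|P(z)|<1.25$.
\end{lemma}

\begin{proof}
Put $v=1-p_1<0.1174$ and $b=-p_3$. By Lemma \ref{shape} and $\norm P\le1$, we have $0.97v\le b\le v$ and $\sum_{k\ge5}|p_k|\le v-b$. Also $1.05^{81}<52.1$. Hence
\[
|P(z)|\le1.05(1-v)+1.158b+52.1(v-b)<1.25.
\]
Since $P$ is odd, we may assume $x=\Re z\ge0$. Then $\Re P(z)\ge-1.158b-52.1(v-b)>-1$. Since $\Re z^3=4x^3-3x|z|^2$,
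\begin{align*}
\Re P(z)&\le(1-v)x+b(3.3075x-4x^3)+52.1(v-b)\\
&\le x+v(1.563+2.2083x-3.88x^3).
\end{align*}
In the last step we used that the first bound decreases in $b$. The final expression is affine in $v$. At $v=0$ it is at most $0.995$. At $v=0.1174$ it is at most $0.1835+1.2593x-0.4555x^3$, whose maximum over $x\ge0$ is less than $0.99$.
\end{proof}

\section{Analytic Continuation of \texorpdfstring{$H$}{H}}\label{seccont}

Gaussian kernels with complex correlation are used in this way in \cite{bmmn,heilman,peng}.

\begin{lemma}\label{continuation}
The function $H$ extends holomorphically to a neighborhood of $\Omega$, and
\[
|H(z)|\le2.25\cdot\frac\pi2\,D(z)\qquad\forall\,z\in\Omega.
\]
\end{lemma}

\begin{proof}
Let $\varphi_b$ be the density of a pair of standard Gaussians with correlation $b$. For $a,b\in(-1,1)$, Mehler's formula and \eqref{qdef} give
\begin{equation}\label{integral}
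\mathcal H(a,b)=\int_{\R^4}\int_{\R^4}\mathcal G_a(\Lambda(x),\Lambda(x'))\prod_{i=1}^4\varphi_b(x_i,x_i')\,dx\,dx',
\end{equation}
where
\[
\mathcal G_a(s,s')=\sum_{j\ge0}Q_j(s)Q_j(s')a^j
=Q_0(s)Q_0(s')+\int_0^a\exp\Big(-\frac{(s+s')^2}{4(1+\xi)}-\frac{(s-s')^2}{4(1-\xi)}\Big)\frac{d\xi}{\sqrt{1-\xi^2}}.
\]
The last expression is holomorphic for $|\Re a|<1$. Integrate along $\xi=ta$ with $0\le t\le1$. The exponential has modulus at most one, and $|1-\xi^2|\ge1-t^2$. Hence $|\mathcal G_a|\le\frac\pi2(1+|a|)$.

The density $\varphi_b$ is holomorphic for $|\Re b|<1$. Integrating in the variables $(x_i\pm x_i')/\sqrt2$ shows that $\iint|\varphi_b|=D(b)^{1/4}$. So \eqref{integral} is holomorphic for $|\Re a|,|\Re b|<1$, with modulus at most $\frac\pi2(1+|a|)D(b)$. Now take $a=P(z)$ and $b=-z$, and apply Lemma \ref{strip}.
\end{proof}

\section{A Substitute for the Cosine}\label{secfilter}

Define the Laurent polynomials
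\[
A(z)=\frac{2-z^2-z^{-2}}4,\qquad B(z)=A(z^4).
\]
Both have norm one. Throughout Sections \ref{secfilter} and \ref{seccontour}, write $z=e^{\delta+i\theta}$ and $\sigma=\sin^2\theta$. Then
\begin{equation}\label{moduli}
|A|=\sigma+\sinh^2\delta,\qquad |B|=\sin^24\theta+\sinh^24\delta.
\end{equation}
The classical expansion $\cos(\frac12\arcsin y)={}_2F_1(\frac14,-\frac14;\frac12;y^2)$ gives
\begin{equation}\label{series}
A=\sum_{j\ge1}\gamma_jB^j,\qquad \gamma_1=\frac1{16},\qquad \frac{\gamma_{j+1}}{\gamma_j}=\frac{16j^2-1}{8(2j+1)(j+1)}.
\end{equation}
This holds first for $\delta=0$ and $|\theta|<\pi/8$, and then on the connected set where $|\theta|<\pi/8$ and $|B|<1$. The $\gamma_j$ are positive and decreasing, with sum $\sin^2(\pi/8)=0.14644\ldots$. Put
\[
\Theta(y)=\sum_{j=1}^{25}\gamma_jy^j,\qquad \Psi=\Theta(B).
\]
The recursion in \eqref{series} gives
\begin{equation}\label{gammas}
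0.1266<\Theta(1)<0.1267,\qquad \Theta(1.041)<0.15,\qquad \gamma_{26}<0.00038,\qquad \sum_{j\ge26}\gamma_j<0.02.
\end{equation}
Thus $\Psi$ agrees with $A$ to high order at $\pm1$, while $\norm\Psi<0.1267$.

Let $N(z)=1-k_1z^2+k_2z^4$, with $k_1=\kappa^2/2$ and $k_2=\kappa^4/24$. Since $z^2=2-4A-z^{-2}$,
\[
N=\alpha_0+\beta_0z^{-2}+(\alpha_1+4k_2z^{-2})A+16k_2A^2,
\]
where
\[
\alpha_0=1-2k_1+3k_2=0.34275\ldots,\quad \beta_0=k_1-2k_2=0.31774\ldots,\quad \alpha_1=4k_1-16k_2=1.09699\ldots.
\]
Note that $\alpha_1+4k_2<1.184$. Replacing $A$ by $\Psi$, define
\begin{equation}\label{sedef}
\begin{aligned}
S&=\alpha_0+\beta_0z^{-2}+(\alpha_1+4k_2z^{-2})\Psi,\\
E&=N-S-16k_2\Psi^2=(A-\Psi)\big(\alpha_1+4k_2z^{-2}+16k_2(A+\Psi)\big).
\end{aligned}
\end{equation}
These are even real Laurent polynomials, with highest powers $z^{200}$ and $z^{400}$ respectively. From \eqref{gammas} and $\norm{\cos(\kappa z)-N}<0.00054$, we get
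\begin{equation}\label{decomp}
\norm{\cos(\kappa z)-S-E}<0.0062,\qquad \norm S<0.8106,\qquad \norm E<2.21.
\end{equation}

The next lemma uses the square summability in \eqref{pengeq} to do better than $\norm S$.

\begin{lemma}\label{l2lemma}
We have $\norm{Sr}_>\le0.77\,\tau_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{sbound}
|S(z)|\le0.768+12\delta^2\qquad\text{whenever }0\le\delta\le0.05.
\end{equation}
Put $\sigma'=\min(\sigma,0.1267)$. Treating the cases $\sigma\le\frac12$ and $\sigma\ge\frac12$ separately, we find
\[
|\alpha_0+\beta_0z^{-2}|^2\le(\alpha_0+\beta_0)^2-4\alpha_0\beta_0\min(\sigma,\tfrac12)\le0.4363-0.4356\sigma'.
\]
By \eqref{series} and \eqref{gammas}, $\Theta(\sin^24\theta)\le\sigma'$. Also $\eta:=\sinh^24\delta\le16.3\delta^2<0.041$. Convexity of $\Theta$ then gives
\[
|\Psi|\le\sigma'+\Theta(1+\eta)-\Theta(1)\le\sigma'+0.58\eta.
\]
Hence $|S|\le\sqrt{0.4363-0.4356\sigma'}+1.184\sigma'+12\delta^2$. The right side increases in $\sigma'$, and the value $\sigma'=0.1267$ gives \eqref{sbound}.

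For odd $n\ge405$, let $\varepsilon_n$ be the sign of the $n$th coefficient of $Sr$. Put $\varepsilon_n=0$ for all other $n$, and let $q_j=\sum_n\varepsilon_nS_{n-j}$. Then $q_j=0$ for $j<205$, and
\begin{equation}\label{cs}
\norm{Sr}_>=\sum_jc_jq_j\le C_4\Big(\sum_{j\ge205}q_j^2j^{-8}\Big)^{1/2}.
\end{equation}
The sequence $q_je^{-j\delta}$ is the correlation of $\varepsilon_ne^{-n\delta}$ with $S_ke^{k\delta}$. By Parseval's identity and \eqref{sbound}, for $0<\delta\le0.05$,
\[
\sum_jq_j^2e^{-2j\delta}\le(0.768+12\delta^2)^2\sum_{n\ge405,\ n\text{ odd}}e^{-2n\delta}\le(0.768+12\delta^2)^2\,\frac{e^{-808\delta}}{4\delta}.
\]
Since $e^{-20.5}\sum_{l\le7}20.5^l/l!<0.001$, every $j\ge205$ satisfies
\[
0.999\,j^{-8}\le\frac{2^8}{7!}\int_0^{0.05}\delta^7e^{-2j\delta}\,d\delta.
\]
Therefore
\[
0.999\sum_jq_j^2j^{-8}\le\frac{64}{7!}\int_0^\infty\delta^6e^{-808\delta}(0.768+12\delta^2)^2\,d\delta<\frac{0.5915}{14\cdot404^7}.
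\]
Insert this in \eqref{cs}, and use $0.5915/0.999<0.77^2$.
\end{proof}

\section{The Contour Estimate}\label{seccontour}

\begin{lemma}\label{contour}
We have $\norm{Er}_>\le5.4\cdot10^{-6}$.
\end{lemma}

\begin{proof}
The coefficients of $Er$ of degree greater than $4401$ involve only the $c_j$ with $j>4002$. By \eqref{basic} and \eqref{decomp}, they contribute less than $10^{-7}$.

For $405\le n\le4401$, the $n$th coefficient of $Er$ equals that of $EH$, because $zE$ has no power above $z^{401}$. It vanishes for even $n$. For odd $n$, we compute it by Cauchy's formula on $\partial\Omega$. Let $\mathcal C$ be the part of $\partial\Omega$ in the first quadrant. By symmetry and Lemma \ref{continuation}, these coefficients contribute at most
\begin{equation}\label{cint}
2.25\int_{\mathcal C}|E|\,D\,W\,\frac{|dz|}{|z|},\qquad\text{where } W(z)=\sum_{\substack{405\le n\le4401\\ n\text{ odd}}}|z|^{-n}.
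\end{equation}
The curve $\mathcal C$ consists of a vertical segment $0\le\theta\le\theta_c$ and a circular arc $\theta_c\le\theta\le\pi/2$, where $\theta_c=\arccos(0.995/1.05)\in(0.325,0.3252)$. On $\mathcal C$ we have $\sinh^2\delta<0.0024$ and $\sinh^24\delta<0.0386$. So $|\Psi|<0.15$ by \eqref{moduli} and \eqref{gammas}, and \eqref{sedef} gives
\begin{equation}\label{ebound}
|E|\le(1.24+0.35\sigma)\,|A-\Psi|.
\end{equation}
The first factor is less than $1.28$ when $\theta\le0.34$.

\emph{The arc.} Here $W<2.82\cdot10^{-8}$, and
\[
D=\frac{4|A|}{1.05^2\,(\sigma-1+1.05^{-2})^2}\le\frac{3.63(\sigma+0.0024)}{(\sigma-0.093)^2}.
\]
For $\theta_c\le\theta\le0.34$ we have $|B|<1$, so $|A-\Psi|<0.02$ by \eqref{series} and \eqref{gammas}. Also $D<4700$ there. This range contributes less than $1.81$ to $\int|E|D\,d\theta$.

For $\theta\ge0.34$ we use $|A-\Psi|\le\sigma+0.153$. Then
\[
|E|D\le J(\theta):=\frac{3.63(\sigma+0.153)(\sigma+0.0024)(1.24+0.35\sigma)}{(\sigma-0.093)^2}.
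\]
The logarithmic derivative of $J$ in $\sigma$ is at most $-0.33+0.29$, so $J$ is decreasing. We have the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
$\theta$ & $0.34$ & $0.35$ & $0.37$ & $0.40$ & $0.45$ & $0.55$ & $0.80$\\
\hline
upper bound for $J(\theta)$ & $421$ & $251$ & $124$ & $65$ & $34$ & $18$ & $10.1$
\end{tabular}
\end{center}
The upper Riemann sum gives $\int_{0.34}^{\pi/2}J\,d\theta<32$. So the arc contributes less than
\[
2.25\cdot2.82\cdot10^{-8}\cdot34<2.2\cdot10^{-6}
\]
to \eqref{cint}.

\emph{The segment.} Here $e^\delta=0.995/\cos\theta$ and $|dz|/|z|=d\theta/\cos\theta\le1.056\,d\theta$. By \eqref{ebound}, the segment contributes at most
\begin{equation}\label{seg}
3.05\int_0^{\theta_c}|A-\Psi|\,D\,W\,d\theta.
\end{equation}
On the segment $|B|<0.968$. With $\eta=|z|^2-1$, we have
\[
|A-\Psi|\le\frac{0.00038\,|B|^{26}}{1-|B|},\qquad D=\frac{\eta^2+4\eta+0.0399}{0.009975^2}.
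\]
If $\delta\le0$, then $|B|<0.153$, $D<403$ and $W<8\cdot10^{12}$. If $0\le\delta\le0.01$, then $|B|<0.41$, $D<1220$ and $W<2000$. In both cases $\theta<0.173$ and the integrand in \eqref{seg} is less than $1.5\cdot10^{-7}$. So the range $\delta\le0.01$ contributes less than $10^{-7}$.

Now let $\delta\ge0.01$, so that $\theta>0.17$ and $0.0202\le\eta\le0.1025$. Then $|A-\Psi|\le0.012|B|^{26}$. The function $(1+\eta)D/\eta$ is convex in $\eta$, and it is less than $6.2\cdot10^4$ at both ends of this range. Since $\cos\theta\le e^{-\theta^2/2}$,
\[
DW\le\frac{(1+\eta)D}{\eta}\,e^{-405\delta}\le6.2\cdot10^4\cdot7.62\,e^{-202.5\,\theta^2}.
\]
Put $y=\pi/2-4\theta$, so that $\sin^24\theta=\cos^2y\le e^{-y^2}$. We claim that $e^{y^2}\sinh^24\delta<0.045$. The first factor decreases in $\theta$ and the second increases. On the intervals $[0.17,0.25]$, $[0.25,0.3]$ and $[0.3,\theta_c]$, the product is therefore at most
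\[
2.22\cdot0.0114,\qquad 1.39\cdot0.0268,\qquad 1.15\cdot0.0386,
\]
respectively. This proves the claim. By \eqref{moduli}, $|B|^{26}\le1.045^{26}e^{-26y^2}\le3.15\,e^{-416(\pi/8-\theta)^2}$. Finally,
\[
\int_\R e^{-416(\pi/8-\theta)^2-202.5\,\theta^2}\,d\theta=\sqrt{\frac{\pi}{618.5}}\exp\Big(-\frac{416\cdot202.5}{618.5}\cdot\frac{\pi^2}{64}\Big)<5.4\cdot10^{-11}.
\]
So the range $\delta\ge0.01$ contributes at most
\[
3.05\cdot0.012\cdot6.2\cdot10^4\cdot7.62\cdot3.15\cdot5.4\cdot10^{-11}<3\cdot10^{-6}.
\]
The four contributions add up to at most $(0.1+2.2+0.1+3)\cdot10^{-6}$.
\end{proof}

\section{Proof Completion}

The coefficients of $\cos(\kappa z)r(z)$ of degree at most $403$ depend only on $c_3,\ldots,c_{403}$. Their absolute sum is at most $h\cosh\kappa\le1.384h$. For the remaining coefficients we use \eqref{decomp} and Lemma \ref{contour}. This gives
\begin{equation}\label{final}
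\norm{\cos(\kappa z)r(z)}\le1.384h+\norm{Sr}_>+0.0062(h+\tau)+5.4\cdot10^{-6}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{l2lemma} and \eqref{basic}, the right side of \eqref{final} is at most
\[
Y=1.384h+8.24\cdot10^{-5}.
\]
Also $Y\ge0.815(h+\tau_0)\ge0.815\norm r$, so Lemma \ref{transfer} applies. Since $c_1=G+h$,
\[
c_1-0.768\,Y\ge G-0.063h-6.329\cdot10^{-5}>0.8825698.
\]
Therefore
\[
\boxed{K_G\le\frac{\pi}{2\cdot0.8825698}<1.7798.}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{decomp}, $\norm{Sr}_>\le0.8106(h+\tau)$. So the right side of \eqref{final} is at most
\[
Y=2.201h+0.817\tau+5.4\cdot10^{-6}.
\]
Again $Y\ge0.815\norm r$, and
\[
c_1-0.768\,Y\ge G-0.691h-0.63\tau-4.15\cdot10^{-6}\ge G-0.63\tau-7.7\cdot10^{-6}.
\]
Lemma \ref{transfer} gives the first assertion. If $G-\tau\ge0.8825916$, then
\[
G-0.63\tau-7.7\cdot10^{-6}=0.37G+0.63(G-\tau)-7.7\cdot10^{-6}>0.8825993,
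\]
and $\pi/(2\cdot0.8825993)<1.77974$.
\end{proof}

\end{document}
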